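# A short proof that the Hermitian curvature flow preserves Griffiths positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Ustinovskiy's weak and strong maximum principles for Griffiths curvature under the Hermitian curvature flow. The flow is a scalar equation on the cotangent bundle, and the Levi form of a solution satisfies the same equation in twice as many variables. At a minimum, the right-hand side of this equation is a sum of squares. The evolution equation of the curvature tensor is never needed.

## 1. Introduction

Let $M$ be a compact connected complex manifold with a Hermitian metric $g$. Repeated indices are summed. In holomorphic coordinates, the Chern connection $\nabla$, its torsion and its curvature are given by

$$
\Gamma_{ij}^k=g^{k\bar l}\partial_i g_{j\bar l},\qquad
T_{ij}^k=\Gamma_{ij}^k-\Gamma_{ji}^k,\qquad
\Omega_{i\bar j a\bar b}=-g_{k\bar b}\,\partial_{\bar j}\Gamma_{ia}^k .
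$$

Write $T_{ij\bar l}=g_{k\bar l}T_{ij}^k$. Among the Hermitian curvature flows of Streets and Tian [ST], Ustinovskiy singled out

$$
\partial_t g_{k\bar l}=-g^{i\bar j}\Omega_{i\bar jk\bar l}-\tfrac12\, g^{i\bar j}g^{a\bar b}\,T_{ia\bar l}\,\overline{T_{jb\bar k}} .\tag{1}
$$

The metric is *Griffiths non-negative* (respectively *positive*) if $\Omega(\xi,\bar\xi,\eta,\bar\eta)\ge0$ (respectively $>0$) for all non-zero $\xi,\eta\in T^{1,0}_xM$ and all $x\in M$.

**Theorem** (Ustinovskiy [U1]). *Let $g(t)$, $0\le t<\tau$, be a smooth solution of (1), with $g(0)$ Griffiths non-negative.*

*(a) Every $g(t)$ is Griffiths non-negative. If $g(0)$ is Griffiths positive, so is every $g(t)$.*

*(b) If $g(0)$ is Griffiths positive at one point, then $g(t)$ is Griffiths positive everywhere for all $t\in(0,\tau)$.*

*(c) At each time $t_0\in(0,\tau)$, the set $\{(\xi,\eta):\Omega(\xi,\bar\xi,\eta,\bar\eta)=0\}$ is invariant under the torsion-twisted parallel transport along curves $\gamma$ in $M$:*

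$$
\nabla_{\gamma'}\xi=T(\gamma',\xi),\qquad \nabla_{\gamma'}\eta=-g(\eta,T(\gamma',\cdot))^{\#}.\tag{2}
$$

Parts (a) and (b) are the main theorem of [U1], Theorem 0.1. Part (c) is its Theorem 0.2.

### Previous proofs

For Kähler metrics, (1) is the Kähler–Ricci flow. In that case (a) and (b) are due to Bando [Ba] in dimension three and to Mok [M] in general. The Hermitian proof in [U1] has four stages.

1. It computes $\partial_t\Omega$, using the Bianchi identities with torsion.
2. It absorbs eight torsion terms into the Laplacian of a twisted connection on curvature tensors.
3. It controls the quadratic curvature term by a Hermitian version of Mok's second-variation inequality, following Cao [C]. A barrier argument then gives (a).
4. It obtains (b) and (c) from a quantitative form of that inequality and the degenerate maximum principle of Bony and Brendle–Schoen [Bo, BS].

A second proof [U3] covers more curvature conditions. It uses Wilking's Lie-algebraic method [Wi] and an extension of Hamilton's tensor maximum principle, and it takes stages 1 and 2 from [U1]. Wan [Wa] reproved the preservation of non-negativity in the Kähler case on the projectivized cotangent bundle, using the tensor maximum principle and Mok's inequality.

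### What is new

The theorem is known; the contribution is the proof. Its main point, which to my knowledge is new, is Lemma 1: *the Levi form of a solution is again a solution*. This is one application of the product rule. Together with the sum-of-squares identity (3), it replaces the computations and the inequality of stages 1–3. An explicit barrier then replaces stage 4.

We use no Bianchi identity, no covariant derivative of curvature or torsion, and no quoted maximum principle. The analytic tools are compactness, the flow of a vector field, and the derivative tests at a minimum.

Several ingredients are known, and we prove what we use of them.

- Formula (5) is the classical expression for the Levi form of a dual norm; compare [Wa, §1].
- Formula (6) is Ustinovskiy's equation for the inverse metric [U2, §3], in scalar form.
- The matrix $\Pi$ below is the tangent lift of a constant Poisson structure; see [GU].
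- The positivity in (3) is a form of the fact, also used in [C, U1], that a product of two non-negative matrices has non-negative trace.
- Section 5 is the usual first-contact argument. Section 6 adapts the classical barrier on a slanted cylinder from parabolic theory.

## 2. An equation inherited by Levi forms

For a real function $u$ of complex variables $x^a$, let $u''=(u_{a\bar c})=(\partial^2u/\partial x^a\partial\bar x^c)$ be its Levi form. This Hermitian form does not depend on the choice of holomorphic coordinates, and $u''\ge0$ at a local minimum. For a $(1,0)$-covector $\theta$, let $\theta\otimes\bar\theta$ be the Hermitian form $(\theta_a\overline{\theta_c})$.

Let $\pi=(\pi^{ab})$ be a constant real skew-symmetric matrix. For covectors $\alpha,\beta$ and a Hermitian matrix $P$, put

$$
\pi(\alpha,\beta)=\pi^{ab}\alpha_a\beta_b,\qquad
B_\pi(P)=\tfrac12\,\pi^{ab}\pi^{cd}P_{a\bar c}P_{b\bar d}.
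$$

Direct substitution gives

$$
B_\pi\Big(\sum_r\theta_r\otimes\bar\theta_r\Big)=\sum_{r<s}|\pi(\theta_r,\theta_s)|^2 .\tag{3}
$$

Every non-negative Hermitian form is a sum of forms $\theta\otimes\bar\theta$. Discarding some of the squares in (3), we get

$$
P\ \ge\ \theta\otimes\bar\theta+\sum_r\theta_r\otimes\bar\theta_r
\quad\Longrightarrow\quad
B_\pi(P)\ \ge\ \sum_r|\pi(\theta,\theta_r)|^2 .\tag{4}
$$

**Lemma 1.** *Suppose that a smooth real function $u(x,t)$ satisfies $\partial_tu=B_\pi(u'')$. Then $\Phi(x,v,t)=u_{a\bar c}(x,t)\,v^a\bar v^c$ satisfies*

$$
\partial_t\Phi=B_\Pi(\Phi''),\qquad \Pi=\begin{pmatrix}0&\pi\\ \pi&0\end{pmatrix},
$$

*where $\Phi''$ is the Levi form in all the variables $(x,v)$.*

*Proof.* Note that $\Pi$ is again skew-symmetric. Let $V=v^a\,\partial/\partial x^a$, so that $\Phi=V\bar Vu$. Then

$$
\Phi_{x^a\bar x^c}=V\bar Vu_{a\bar c},\qquad
\Phi_{x^a\bar v^c}=Vu_{a\bar c},\qquad
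\Phi_{v^a\bar x^c}=\bar Vu_{a\bar c},\qquad
\Phi_{v^a\bar v^c}=u_{a\bar c}.
$$

Apply $V\bar V$ to the equation $\partial_tu=\frac12\pi^{ab}\pi^{cd}u_{a\bar c}u_{b\bar d}$. The product rule gives

$$
\partial_t\Phi=\tfrac12\pi^{ab}\pi^{cd}\big(
\Phi_{x^a\bar x^c}\Phi_{v^b\bar v^d}
+\Phi_{x^a\bar v^c}\Phi_{v^b\bar x^d}
+\Phi_{v^a\bar x^c}\Phi_{x^b\bar v^d}
+\Phi_{v^a\bar v^c}\Phi_{x^b\bar x^d}\big),
$$

and the right-hand side is $B_\Pi(\Phi'')$. ∎

## 3. The flow on the cotangent bundle

Let $E$ be the total space of $T^{1,0}M\oplus(T^{1,0}M)^*$. It is a complex manifold with local coordinates $(z^i,\xi^i,p_i)$. At time $t$ we associate with a covector $p$ the vector $\eta$ such that $p=g(\cdot,\bar\eta)$, that is, $\eta^a=g^{a\bar l}\bar p_l$. Define smooth functions

$$
H(z,p,t)=g^{k\bar l}p_k\bar p_l,\qquad R(z,\xi,p,t)=\Omega(\xi,\bar\xi,\eta,\bar\eta).
$$

Time derivatives are taken with $p$ fixed. The theorem concerns the sign of $R$ on $E\times[0,\tau)$.

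Over a coordinate chart, we apply Section 2 with $x=(z,p)$, $v=(\xi,q)$ and $\pi=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. Let $\Phi=H_{a\bar c}v^a\bar v^c$.

**Lemma 2.** *We have*

$$
\Phi=R+g^{a\bar b}w_a\bar w_b,\qquad\text{where } w_a=q_a-\Gamma_{ia}^k\xi^ip_k,\tag{5}
$$

*and, along the flow (1),*

$$
\partial_tH=B_\pi(H'').\tag{6}
$$

*Proof.* Put $\Lambda_{ia}=\Gamma_{ia}^kp_k$. From $\partial_ig^{k\bar l}=-\Gamma_{ia}^kg^{a\bar l}$ and its conjugate we get

$$
H_{p_i}=\eta^i,\qquad H_{z^i}=-\Lambda_{ia}\eta^a,\qquad \partial\eta^a/\partial\bar z^j=-g^{a\bar b}\,\overline{\Lambda_{jb}}.
$$

Therefore

$$
\begin{aligned}
H_{p_i\bar p_j}&=g^{i\bar j}, &\qquad H_{p_i\bar z^j}&=-g^{i\bar b}\,\overline{\Lambda_{jb}},\\
H_{z^i\bar p_j}&=-g^{a\bar j}\Lambda_{ia}, &\qquad H_{z^i\bar z^j}&=\Omega_{i\bar ja\bar b}\,\eta^a\bar\eta^b+g^{a\bar b}\Lambda_{ia}\overline{\Lambda_{jb}} .
\end{aligned}
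$$

Evaluating this form on $v=(\xi,q)$ gives (5). Next,

$$
\begin{aligned}
B_\pi(H'')&=H_{p_i\bar p_j}H_{z^i\bar z^j}-H_{z^i\bar p_j}H_{p_i\bar z^j}\\
&=g^{i\bar j}\Omega_{i\bar ja\bar b}\,\eta^a\bar\eta^b+g^{i\bar j}g^{a\bar b}\,\Lambda_{ia}\,\overline{(\Lambda_{jb}-\Lambda_{bj})}.
\end{aligned}
$$

The last factor is skew in $j,b$. So we may replace $\Lambda_{ia}$ by its skew part, $\frac12(\Lambda_{ia}-\Lambda_{ai})=\frac12T_{ia\bar l}\bar\eta^l$. By (1), the result is $-(\partial_tg_{k\bar l})\eta^k\bar\eta^l$, which equals $\partial_tH$. ∎

Lemmas 1 and 2 give

$$
\partial_t\Phi=B_\Pi(\Phi''),\qquad
\Pi(\alpha,\beta)=\alpha_{z^i}\beta_{q_i}-\alpha_{p_i}\beta_{\xi^i}+\alpha_{\xi^i}\beta_{p_i}-\alpha_{q_i}\beta_{z^i}.\tag{7}
$$

We regard covectors and forms on $E$ as covectors and forms in $(z,p,\xi,q)$ with no $dq$ components. For a $(1,0)$-covector $\theta$ on $E$, the formulas for $\Pi$ and $w$ give

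$$
\Pi(\theta,\partial w_m)=\theta(D_m),\qquad
D_m=\frac{\partial}{\partial z^m}-\Gamma_{im}^k\xi^i\frac{\partial}{\partial\xi^k}+\Gamma_{im}^kp_k\frac{\partial}{\partial p_i}.\tag{8}
$$

The fields $D_m$ generate exactly the transport (2). Indeed, the second equation of (2), conjugated, says that $\nabla_{\gamma'}p=-p(T(\gamma',\cdot))$. Since $\Gamma_{mi}^k-T_{mi}^k=\Gamma_{im}^k$, the system (2) reads

$$
\dot\xi^k=-\Gamma_{im}^k\xi^i\dot z^m,\qquad \dot p_i=\Gamma_{im}^kp_k\dot z^m .
$$

So a curve in $E$ solves (2) if and only if its velocity has the form $\zeta^mD_m+\overline{\zeta^mD_m}$. We call such vectors and curves *horizontal*. This description shows that the lift $\partial/\partial z^m\mapsto D_m$ is independent of coordinates. Hence so is the seminorm defined by

$$
|\theta|_t^2=g^{i\bar j}\,\theta(D_i)\,\overline{\theta(D_j)},
$$

where $g$ and $D$ are taken at time $t$.

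## 4. The basic inequality

**Lemma 3.** *Let $G$ be a Hermitian metric on the manifold $E$, and let $N\subset E\times[0,\tau)$ be compact. There is a constant $C>0$ with the following property. If at a point $(y,t)\in N$*

$$
R''\ \ge\ \theta\otimes\bar\theta-\sigma G
$$

*for some $(1,0)$-covector $\theta$ and some $\sigma\in[0,1]$, then at that point*

$$
\partial_tR\ \ge\ |\theta|_t^2-C\sigma .
$$

*Proof.* Covering $N$ by finitely many compact sets, we may assume that it lies over one chart. Lift $N$ to a compact set $\hat N$ in $(z,p,\xi,q,t)$-space by choosing $q$ so that $w=0$. By (5), $\partial_t\Phi=\partial_tR$ on $\hat N$.

We work at the lift of $(y,t)$. Choose constants $e_r^i$ with $g^{i\bar j}=\sum_re_r^i\overline{e_r^j}$ at this point, and put $f_r=e_r^mw_m$. Since $w$ vanishes at the point, $g^{a\bar b}w_a\bar w_b$ agrees with $\sum_r|f_r|^2$ to second order there, and

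$$
(|f_r|^2)''=\partial f_r\otimes\overline{\partial f_r}+\partial\bar f_r\otimes\overline{\partial\bar f_r}\ \ge\ \partial f_r\otimes\overline{\partial f_r}.
$$

By (5) and the hypothesis,

$$
\Phi''+\sigma G\ \ge\ \theta\otimes\bar\theta+\sum_r\partial f_r\otimes\overline{\partial f_r}.
$$

Now (4) and (8) give

$$
B_\Pi(\Phi''+\sigma G)\ \ge\ \sum_r|\theta(e_r^mD_m)|^2=|\theta|_t^2 .
$$

The left-hand side is a polynomial in $\sigma$ of degree at most two, with coefficients bounded on $\hat N$. By (7), its constant term is $\partial_t\Phi=\partial_tR$. It is therefore at most $\partial_tR+C\sigma$. ∎

## 5. Proof of (a)

Fix $t_1<\tau$. Using the norms of $g(0)$, let $W=|\xi|^2|p|^2$, and let $\Sigma\subset E$ be the compact set where $|\xi|=|p|=1$. Choose $G$ so large that $-G\le W''\le G$ at the points of $\Sigma$. Let $C$ be the constant of Lemma 3 for $N=\Sigma\times[0,t_1]$.

Suppose that $f:[0,t_1]\to[-1,1]$ is smooth, that $f'<-C|f|$, and that $R(\cdot,0)>f(0)$ on $\Sigma$. We claim that $R>f$ on $N$.

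If not, there is a first time $t>0$ at which $R(y,t)=f(t)$ for some $y\in\Sigma$. At this point $\partial_tR\le f'$. Both $R$ and $W$ are multiplied by $|\lambda\mu|^2$ under $(\xi,p)\mapsto(\lambda\xi,\mu p)$. So at time $t$ we have $R-fW\ge0$ on all of $E$, with equality at $y$. Hence

$$
R''\ge fW''\ge-|f|\,G\quad\text{at }(y,t).
$$

Lemma 3 with $\theta=0$ gives $\partial_tR\ge-C|f|>f'$, a contradiction. This proves the claim.

Taking $f=-\varepsilon e^{(C+1)t}$ and letting $\varepsilon\downarrow0$ gives $R\ge0$. If $g(0)$ is Griffiths positive, taking $f=\varepsilon e^{-(C+1)t}$ with $\varepsilon>0$ small gives $R>0$ on $N$. Since $t_1$ was arbitrary, (a) follows. ∎

## 6. Proof of (c) and (b)

**Proof of (c).** Let $y(s)$, $0\le s\le1$, be a smooth curve in $E$ that is horizontal for $g(t_0)$. Since curves can be reversed, it suffices to show that $R(y(0),t_0)>0$ implies $R(y(1),t_0)>0$. We slide a bump function along the curve during a short time interval ending at $t_0$.

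*The bump.* The graph of $y$ is embedded in $[0,1]\times E$. By a partition of unity, $y'(s)$ therefore extends to a smooth family $X_s$ of real vector fields on $E$, horizontal for $g(t_0)$ and supported in a fixed compact set. Let $\varphi_s$ be their flow, so that $\varphi_s(y(0))=y(s)$.

Choose a smooth function $\beta_0:E\to[0,1]$ with $\beta_0(y(0))=1$ and with compact support in $\{R(\cdot,t_0)>0\}$. Put $\beta_s=\beta_0\circ\varphi_s^{-1}$. Then $\beta_1(y(1))=1$, and all the $\beta_s$ are supported in one compact set $L$.

We have $\partial_s\beta_s=-X_s\beta_s$. The field $X_s$ is horizontal at time $t_0$, and the fields $D_m$ depend smoothly on $t$. So by compactness there is $A>0$ such that

$$
|\partial_s\beta_s|\le A\big(|\partial\beta_s|_t+t_0-t\big)\qquad\text{for all } s\in[0,1],\ t\in[0,t_0].\tag{9}
$$

Choose $G$ so large that $\beta_s''\ge-G$ for all $s$. Let $C$ be the constant of Lemma 3 for $N=L\times[0,t_0]$.

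*The barrier.* Choose $\delta\in(0,t_0)$, and then $\varepsilon\in(0,\frac12]$, so small that

$$
1/\delta>2A+2C,\qquad R(\cdot,t_0-\delta)\ge\varepsilon\ \text{ on }\operatorname{supp}\beta_0 .
$$

For $t\in I=[t_0-\delta,t_0]$, set

$$
s=\frac{t-t_0+\delta}{\delta},\qquad \rho=\beta_s-\frac s2,\qquad \kappa=\varepsilon\, e^{-A^2t/\delta^2}.
$$

We claim that $R\ge\kappa\rho^2$ on the compact set $K=\{\rho\ge0\}\cap(L\times I)$. Since $\rho=\frac12$ at $(y(1),t_0)$, this will prove (c).

Suppose instead that $R-\kappa\rho^2$ has a negative minimum on $K$. At the minimum point, $\rho>0$ by (a), and $t>t_0-\delta$ by the choice of $\varepsilon$. The set $\{\rho>0\}$ is open in $E\times I$ and contained in $K$. So at this point $\partial_tR\le\partial_t(\kappa\rho^2)$ and

$$
R''\ \ge\ \kappa(\rho^2)''\ \ge\ 2\kappa\,\partial\rho\otimes\overline{\partial\rho}-2\kappa\rho\,G .
$$

Write $d=|\partial\rho|_t=|\partial\beta_s|_t$. Apply Lemma 3 with $\theta=\sqrt{2\kappa}\,\partial\rho$ and $\sigma=2\kappa\rho\le1$, and then use (9):

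$$
\begin{aligned}
2d^2-2C\rho\ \le\ \frac{\partial_tR}{\kappa}\ &\le\ -\frac{A^2}{\delta^2}\rho^2+\frac{2\rho}{\delta}\Big(\partial_s\beta_s-\frac12\Big)\\
&\le\ -\frac{A^2}{\delta^2}\rho^2+\frac{2A}{\delta}\rho d+2A\rho-\frac{\rho}{\delta}.
\end{aligned}
$$

Rearranging,

$$
d^2+\Big(d-\frac{A\rho}{\delta}\Big)^2+\Big(\frac1\delta-2A-2C\Big)\rho\ \le\ 0 .
$$

The last term is strictly positive, which is a contradiction. ∎

**Proof of (b).** Suppose that $g(0)$ is Griffiths positive at $x$. Then so is $g(t_0)$ for all small $t_0>0$. Join any point of $M$ to $x$ by a smooth curve. The transport (2) acts on $\xi$ and on $\eta$ by linear isomorphisms, so it takes pairs of non-zero vectors to pairs of non-zero vectors. By (c), $\Omega(\xi,\bar\xi,\eta,\bar\eta)$ vanishes on no such pair at time $t_0$, and by (a) it is non-negative. Thus $g(t_0)$ is Griffiths positive everywhere.

By (a), applied from time $t_0$, the metric stays Griffiths positive on $[t_0,\tau)$. Letting $t_0\downarrow0$ proves (b). ∎
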